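\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title[Schr\"odinger-Poisson system with an arbitrary doping profile]
{The sharp mass threshold for stable standing waves of the
Schr\"odinger-Poisson system with an arbitrary doping profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $L^2$-constraint minimizers for the nonlinear Schr\"odinger-Poisson
system in $\R^3$ with exponent $2<p<\frac73$ and a nonzero doping profile
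$0\le\rho\in L^{6/5}(\R^3)$. Let $\mu^*$ be the threshold mass of the undoped
problem. For $p\ge\frac{31}{15}$ we prove that minimizers exist and form an
orbitally stable set for every $\mu\ge\mu^*$ and every such $\rho$.
For $2<p<\frac{31}{15}$ the same holds for every $\rho$ if
$\mu\ge(\frac{17}{10})^{1/(2p-4)}\mu^*$, and for every $\mu\ge\mu^*$ if $\rho$ is
small. The threshold is sharp: below $\mu^*$ there is no minimizer when the total
charge of $\rho$ is small. This improves a theorem of Colin and Watanabe, which
requires $\mu>2\cdot2^{1/(2p-4)}\mu^*$ together with smallness, regularity, decay
and spectral conditions on $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the nonlinear Schr\"odinger-Poisson system
\begin{equation}\label{eq:SP}
\begin{cases}
-\Delta u+\omega u+e\phi u=|u|^{p-1}u,\\
-\Delta\phi=\frac e2\big(|u|^2-\rho(x)\big)
\end{cases}
\quad\text{in }\R^3,
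\end{equation}
with $e>0$ and $2<p<\frac73$. Its solutions give standing waves
$\psi=e^{i\omega t}u(x)$ of
\begin{equation}\label{eq:time}
i\psi_t+\Delta\psi-e\phi\psi+|\psi|^{p-1}\psi=0,\qquad
-\Delta\phi=\tfrac e2\big(|\psi|^2-\rho(x)\big),\qquad \psi(0)=\psi_0 .
\end{equation}
In semiconductor models the \emph{doping profile} $\rho$ is the density of fixed
background charge. Gaussians and step functions are typical, and nothing in the
model makes them small.

Stable standing waves are obtained from the minimization problem
\begin{equation}\label{eq:min}
\mathcal C(\mu)=\inf\big\{\mathcal E(u)\ ;\ u\in H^1(\R^3,\C),\ \|u\|_2^2=\mu\big\},
\end{equation}
where
\[
\mathcal E(u)=\frac12\|\nabla u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}
+\frac{e^2}{32\pi}\iint\frac{(|u|^2-\rho)(x)\,(|u|^2-\rho)(y)}{|x-y|}\,dx\,dy .
\]
We write $\mathcal M(\mu)$ for the set of minimizers. Each of them solves
\eqref{eq:SP}, with $\omega$ as Lagrange multiplier. By a \emph{minimizing sequence}
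we mean a sequence with $\|u_j\|_2^2\to\mu$ and $\mathcal E(u_j)\to\mathcal C(\mu)$.

For $\rho\equiv0$ the existence question is settled; see \cite{BS,CDSS,JL}. Denote the
infimum in that case by $\mathcal C_\infty(\mu)$ and put
\[
\mu^*=\mu^*(e,p):=\inf\{\mu>0\ ;\ \mathcal C_\infty(\mu)<0\}.
\]
Jeanjean and Luo \cite[Theorems 1.1 and 1.2]{JL} proved that $0<\mu^*<\infty$ and that
\begin{equation}\label{eq:JL}
\mathcal C_\infty(\mu)\text{ is attained if and only if }\mu\ge\mu^*.
\end{equation}

Much less is known when $\rho\not\equiv0$. The system without the power nonlinearity was
treated in \cite{Ben}. The work closest to ours is that of Colin and Watanabe
\cite[Theorems 1.1 and 1.2]{CW}. They obtain existence and stability of minimizers, with
$\omega>0$, provided that
\begin{equation}\label{eq:CW}
\mu>2\cdot2^{\frac1{2p-4}}\mu^*\qquad\text{and}\qquad
\|\rho\|_{6/5}+\|x\cdot\nabla\rho\|_{6/5}\le\rho_0(e,\mu).
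\end{equation}
They also assume that $\rho\in L^r_{loc}$ for some $r>3$, that
$0\le\rho\le C(1+|x|^\alpha)^{-1}$ for some $\alpha>2$, and a spectral condition (see
Remark \ref{rem:compare}). Step functions are handled separately, under a geometric
smallness condition. Later papers concern action ground states for small profiles
\cite{CW2,HHZ} and instability in the $L^2$-supercritical case \cite{CW3}. We know of no
improvement of \eqref{eq:CW}.

Our only standing assumption is
\begin{equation}\label{eq:rho}
\rho\in L^{6/5}(\R^3),\qquad\rho\ge0,\qquad\rho\not\equiv0 .
\end{equation}

\begin{theorem}[Existence of a minimizer]\label{thm:main}
Let $e>0$ and $\frac{31}{15}\le p<\frac73$, and assume \eqref{eq:rho}. Then for every
$\mu\ge\mu^*$, all minimizing sequences for \eqref{eq:min} are relatively compact in
$H^1(\R^3,\C)$. In particular $\mathcal M(\mu)\neq\emptyset$. Moreover the Lagrange
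multiplier of every minimizer is positive.
\end{theorem}

For the remaining exponents we can reach either all profiles or the threshold $\mu^*$,
but not both at once.

\begin{theorem}[Exponents close to $2$]\label{thm:near2}
Let $e>0$ and $2<p<\frac{31}{15}$, and assume \eqref{eq:rho}. There is
$\rho_0=\rho_0(e,p)>0$ such that the conclusions of Theorem \ref{thm:main} hold in each
of the following cases:
\begin{enumerate}
\item[\rm(i)] $\mu\ge\big(\frac{17}{10}\big)^{\frac1{2p-4}}\mu^*$;
\item[\rm(ii)] $\mu\ge\mu^*$ and $\|\rho\|_{6/5}\le\rho_0$.
\end{enumerate}
\end{theorem}

The next result shows that $\mu^*$ cannot be lowered in Theorem \ref{thm:main} or in
Theorem \ref{thm:near2} (ii). Below $\mu^*$, existence depends on the total charge of $\rho$.

\begin{theorem}[Optimality of the threshold]\label{thm:below}
Let $e>0$ and $2<p<\frac73$, and assume \eqref{eq:rho}.
\begin{enumerate}
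\item[\rm(i)] For $0<\mu<\mu^*$ there is $Z_0=Z_0(e,p,\mu)>0$ such that
\eqref{eq:min} has no minimizer if $\|\rho\|_1\le Z_0$.
\item[\rm(ii)] If $0<\mu\le\|\rho\|_1\le\infty$, all minimizing sequences for
\eqref{eq:min} are relatively compact in $H^1(\R^3,\C)$.
\end{enumerate}
\end{theorem}

Since compactness holds without translations, so does stability.

\begin{theorem}[Orbital stability]\label{thm:stab}
Under the assumptions of Theorem \ref{thm:main}, Theorem \ref{thm:near2} or Theorem
\ref{thm:below} {\rm(ii)}, for each $\eta>0$ there is $\delta>0$ with the following property.
If $\inf_{u\in\mathcal M(\mu)}\|\psi_0-u\|_{H^1}<\delta$, then the solution of
\eqref{eq:time} satisfies
\[
\sup_{t>0}\inf_{u\in\mathcal M(\mu)}\Big\{\|\psi(t)-u\|_{H^1}
+\big\|\nabla\big(\phi(t)-\tfrac e2(-\Delta)^{-1}(|u|^2-\rho)\big)\big\|_2\Big\}<\eta .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
(i) For every $2<p<\frac73$, Theorems \ref{thm:main} and \ref{thm:near2} (i) enlarge the mass
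range in \eqref{eq:CW} and remove all hypotheses on $\rho$ other than \eqref{eq:rho}. Step
functions need no separate treatment. At $p=\frac{31}{15}$, for instance, the factor in
front of $\mu^*$ drops from about $362$ to $1$.

(ii) It is expected in \cite[Remark 1.3 (i)]{CW} that \eqref{eq:min} has a minimizer for
small $\rho$ whenever $\mathcal C_\infty(\mu)$ is attained. Theorems \ref{thm:main} and
\ref{thm:near2} (ii) confirm this for all $2<p<\frac73$, including the endpoint
$\mu=\mu^*$.

(iii) The spectral condition in the arXiv version of \cite{CW} reads
$-\Delta-\frac{e^2}{4\pi}|x|^{-1}*\rho\ge0$. It is important to remove it, because it is
incompatible with \eqref{eq:rho}. Indeed $|x|^{-1}*\rho\ge c/|x|$ for large $|x|$. A
normalized test function dilated to the annulus $\{L<|x|<2L\}$ therefore makes the
quadratic form at most $CL^{-2}-c'L^{-1}$, which is negative for large $L$.
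\end{remark}

Let us describe the proof. In \cite{CW}, strict sub-additivity comes from a scaling
argument in which $\rho$ is an error term. We do not dilate $\rho$. Instead we work with
the \emph{binding energy} $b$, the amount by which the attraction of $\rho$ lowers the
minimal energy. If compactness fails, the weak limit $u$ of a minimizing sequence has a
Coulomb energy that is large compared with its nonlinear energy, and this bounds $b$
independently of $\rho$. On the other hand, the potential of $\rho$ is controlled, as a
quadratic form, by $b$ and by the second moment of an undoped minimizer $Q$ (Lemma
\ref{lem:pot}). Hence $u$ almost minimizes the undoped energy, which forces its Coulomb
energy to be small. To reach a contradiction we need an explicit bound on the second
moment of $Q$. We obtain it, without assuming any symmetry of $Q$, from the second
variation along M\"obius transformations (Lemma \ref{lem:moment}).

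Section 2 contains preliminaries and the moment bound. Theorems \ref{thm:main} and
\ref{thm:near2} are proved in Section 3, Theorem \ref{thm:below} in Section 4 and Theorem
\ref{thm:stab} in Section 5. Section 6 states what remains open. Integrals are over
$\R^3$, and $\|\cdot\|_r$ is the norm of $L^r(\R^3)$.

\section{Variational setting and preliminaries}

\subsection{Normalization of the energy}
Throughout, $2<p<\frac73$ and
\[
q=\frac{p-1}2\in\Big(\frac12,\frac23\Big),\qquad\sigma=3q,\qquad
d=2-\sigma=\frac{7-3p}2\in\Big(0,\frac12\Big).
\]
Note that $q-d=2p-4>0$. With $\kappa=\frac{e^2}{8\pi}$ and $\ell=\kappa\mu$, we substitute
$u(x)=\mu^{1/2}\ell^{3/2}\tilde u(\ell x)$ and $\rho(x)=\mu\ell^3\tilde\rho(\ell x)$. Then
\begin{equation}\label{eq:scale}
\|\tilde u\|_2^2=\mu^{-1}\|u\|_2^2,\qquad\|\tilde\rho\|_1=\mu^{-1}\|\rho\|_1,\qquad
\|\tilde\rho\|_{6/5}=\kappa^{-1/2}\mu^{-3/2}\|\rho\|_{6/5}.
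\end{equation}
Moreover $\mathcal E(u)=\mu\ell^2E(\tilde u)+\text{const}$, with $E$ defined below, and
Lagrange multipliers are divided by $\ell^2$. We drop the tildes from now on. Set
$\phi_u=|x|^{-1}*|u|^2$, $V=|x|^{-1}*\rho$ and
\[
T(u)=\frac12\|\nabla u\|_2^2,\quad D(u)=\frac14\int\phi_u|u|^2,\quad
P(u)=a\|u\|_{p+1}^{p+1},\quad W(u)=\frac12\int V|u|^2,
\]
where $a=\kappa^{-d}\mu^{2p-4}/(p+1)$. Then
\[
E=E_\infty-W,\qquad E_\infty=T+D-P .
\]
Both $V$ and $\phi_u$ belong to $D^{1,2}(\R^3)\subset L^6(\R^3)$. We define
\[
c=\inf_{\|u\|_2=1}E(u),\qquad c_\infty(m)=\inf_{\|u\|_2^2=m}E_\infty(u),\qquad
b=c_\infty(1)-c\ge0 .
\]
The Gagliardo-Nirenberg inequality gives $P\le CT^{\sigma/2}$ and
$W\le C\|\rho\|_{6/5}T^{1/4}$ on bounded subsets of $L^2$. So these infima are finite and
minimizing sequences are bounded in $H^1$.

Let $a^*=\inf_{\|u\|_2=1}(T(u)+D(u))/\|u\|_{p+1}^{p+1}$. Since $c_\infty(1)<0$ exactly when
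$a>a^*$, we have
\begin{equation}\label{eq:ratio}
a/a^*=(\mu/\mu^*)^{2p-4}.
\end{equation}
We shall use the two identities
\begin{gather}
E_\infty\big(\lambda^{3/2}u(\lambda\,\cdot)\big)=\lambda^2T(u)+\lambda D(u)-\lambda^\sigma P(u),
\label{eq:dil}\\
\frac{d}{dt}E(\sqrt t\,u)\Big|_{t=1}=E(u)+D(u)-qP(u).\label{eq:amp}
\end{gather}
For a minimizer of mass one with multiplier $\omega$, the quantity \eqref{eq:amp} equals
$-\omega/2$. The same holds with $E_\infty$ in place of $E$.

\subsection{Estimates of the nonlocal term}
Let $S=3(\pi/2)^{4/3}$ be the best constant in the Sobolev inequality
$S\|u\|_6^2\le\|\nabla u\|_2^2$. We put
\[
\gamma=\frac\pi S<0.574,\qquad
a_0=\frac{(\pi/2)^d\,(S/2)^{1-2d}}{d^d(1-d)^{1-d}},\qquad
N(u)=\|u\|_{p+1}^{(p+1)/\sigma},
\]
so that $P=aN^\sigma$.

\begin{lemma}\label{lem:ineq}
If $u\in H^1$ and $\|u\|_2\le1$, then
\begin{equation}\label{eq:D}
16D(u)^2\le T(u),\qquad D(u)\le\gamma N(u).
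\end{equation}
Moreover $a^*\ge a_0>\frac52$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. Let $F(x,y)=u(x)u(y)$ and $\nabla'=\frac12(\nabla_x-\nabla_y)$.
Then $\nabla'\cdot\frac{x-y}{|x-y|}=\frac2{|x-y|}$. Since $\int u\nabla u=0$, we also have
$\iint|\nabla'F|^2=\|u\|_2^2\,T(u)$. Hence
\[
4D(u)=\iint\frac{F^2}{|x-y|}=-\iint F\,\frac{x-y}{|x-y|}\cdot\nabla'F\le T(u)^{1/2}.
\]
The dual form of the Sobolev inequality gives $D(u)\le\frac\pi S\|u^2\|_{6/5}^2$. By
H\"older's inequality between $L^1$ and $L^{1+q}$, $\|u^2\|_{6/5}^2\le N(u)$. This proves
\eqref{eq:D}.

As in \cite{L2}, testing $-\Delta\phi_u=4\pi u^2$ with $u$ yields
\begin{equation}\label{eq:Lions}
\int u^3\le\frac1{4\pi}\|\nabla u\|_2\|\nabla\phi_u\|_2=\Big(\frac2\pi T(u)D(u)\Big)^{1/2}.
\end{equation}
Also $\int u^{10/3}\le\|u\|_6^2\le2T(u)/S$. By the H\"older and Young inequalities,
\[
\int u^{p+1}\le\Big(\int u^3\Big)^{2d}\Big(\int u^{10/3}\Big)^{1-2d}
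\le\Big(\frac2\pi\Big)^d\Big(\frac2S\Big)^{1-2d}T^{1-d}D^d\le\frac{T+D}{a_0}.
\]
Thus $a^*\ge a_0$. Finally $\log a_0$ is concave in $d\in[0,\frac12]$, and the endpoint
values $S/2$ and $\sqrt{2\pi}$ of $a_0$ exceed $\frac52$.
\end{proof}

\subsection{Concavity and splitting}

\begin{lemma}\label{lem:concave}
The function $c_\infty$ is continuous, concave and nonpositive on $[0,\infty)$, with
$c_\infty(0)=0$. In particular $c_\infty(m)\ge m\,c_\infty(1)$ for $0\le m\le1$.
\end{lemma}

\begin{proof}
Letting $\lambda\to0$ in \eqref{eq:dil} gives $c_\infty\le0$. If $\|v\|_2=1$, then
$m^2v(mx)$ has mass $m$ and energy $g_v(m)=m^3(T(v)+D(v))-m^{2p-1}P(v)$. Since $2p-1>3$,
the function $g_v$ is positive up to its only positive zero, and $g_v',g_v''<0$ from there on.
So $\min\{g_v,0\}$ is concave, and so is $c_\infty=\inf_v\min\{g_v,0\}$. Continuity at $0$
follows from the Gagliardo-Nirenberg bound $c_\infty(m)\ge-Cm^{(5-p)/(7-3p)}$.
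\end{proof}

\begin{lemma}\label{lem:split}
For $u,v\in H^1$ we have
\begin{equation}\label{eq:glue}
E\big(\sqrt{|u|^2+|v|^2}\,\big)\le E(u)+E_\infty(v)+\frac12\int(\phi_u-V)|v|^2,
\end{equation}
and
\begin{equation}\label{eq:sub}
c\le E(u)+c_\infty(1-\|u\|_2^2)\le E(u)\qquad\text{if }\|u\|_2\le1 .
\end{equation}
If some minimizing sequence for $c$ is not relatively compact in $H^1$, then there is
$u\in H^1$ with $m=\|u\|_2^2\in[0,1)$ and
\begin{equation}\label{eq:equal}
c=E(u)+c_\infty(1-m).
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\sqrt{|u|^2+|v|^2}$ satisfies $|\nabla w|^2\le|\nabla u|^2+|\nabla v|^2$ and
$w^{p+1}\ge|u|^{p+1}+|v|^{p+1}$. This gives \eqref{eq:glue}. Since $\phi_u-V\in L^6$, the last
term in \eqref{eq:glue} tends to $0$ when $v$ is translated to infinity, and
\eqref{eq:sub} follows.

Now take a minimizing sequence with no convergent subsequence. We may assume that
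$u_j\rightharpoonup u$ in $H^1$ and a.e. Then $|u_j|^2\rightharpoonup|u|^2$ in $L^{6/5}$, so
$W(u_j)\to W(u)$. The Brezis-Lieb lemma and its analogue for $D$ \cite[Lemma 2.2]{ZZ} give
\begin{equation}\label{eq:BL}
E_\infty(u_j)=E_\infty(u)+E_\infty(u_j-u)+o(1).
\end{equation}
Hence $c\ge E(u)+c_\infty(1-m)$, and equality holds by \eqref{eq:sub}. If $m=1$, then
$u_j\to u$ in $L^r$ for $2\le r<6$. In that case \eqref{eq:BL} gives $T(u_j-u)\to0$, which
we have excluded.
\end{proof}

\subsection{Minimizers of the problem at infinity}
Let $a\ge a^*$. By \eqref{eq:JL} and \eqref{eq:ratio}, $c_\infty(1)$ has a minimizer $Q\ge0$.
It solves
\begin{equation}\label{eq:Q}
-\Delta Q+\omega_\infty Q+\phi_QQ=(p+1)aQ^p .
\end{equation}
By \eqref{eq:dil} we have $2T(Q)+D(Q)=\sigma P(Q)$, so that
$0\ge2E_\infty(Q)=D(Q)-dP(Q)$. Then \eqref{eq:amp} yields
\begin{equation}\label{eq:omega}
\omega_\infty\ge2\big(qP(Q)-D(Q)\big)\ge2(q-d)P(Q)\ge\frac{8(p-2)}{7-3p}\,D(Q)>0 .
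\end{equation}
By elliptic regularity and the maximum principle, $Q\in H^2\cap C^2$, and $Q$ and $\nabla Q$
decay exponentially. We translate $Q$ so that $\int xQ^2=0$, and we put
\[
M=\int|x|^2Q^2\,dx .
\]

\begin{lemma}\label{lem:soft}
There is $C(p)<\infty$ such that $M\le C(p)$ whenever $a^*\le a\le2a^*$.
\end{lemma}

\begin{proof}
Let $Q_j\ge0$ be minimizers for parameters $a_j\to a$ in $[a^*,2a^*]$. It suffices to bound
$M$ along a subsequence. The $Q_j$ are bounded in $H^1$ and form a minimizing sequence for
the parameter $a$. Interpolating between \eqref{eq:Lions} and the Sobolev inequality, and
using $T+D\le P$, we get
\[
P(Q_j)\le C\big(T(Q_j)+D(Q_j)\big)^{\frac{2p-1}3}\le CP(Q_j)^{\frac{2p-1}3}.
\]
So $P(Q_j)$ stays away from $0$, and by \eqref{eq:omega} so do the multipliers.

By \cite[Lemma I.1]{L1}, after translations a subsequence converges weakly and a.e.\ to some $v$
of mass $m\in(0,1]$. By \eqref{eq:BL} and Lemma \ref{lem:concave},
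$E_\infty(v)\le m\,c_\infty(1)\le0$. If $m<1$, then $m^{-2}v(x/m)$ has mass one and energy
strictly less than $m^{-3}E_\infty(v)\le c_\infty(1)$, which is impossible. So the
convergence is strong in $L^2$. It is also uniform, since \eqref{eq:Q} bounds $Q_j$ in
$H^2$. Hence $-\Delta Q_j+\delta^2Q_j\le0$ outside a fixed ball, for some $\delta>0$, and
$Q_j\le Ce^{-\delta|x|}$ uniformly in $j$. Centering only decreases the second moment.
\end{proof}

The next lemma makes the bound explicit. Conformal deformations are classical test
directions for a second variation; see \cite{WYY} for a recent use in a Sobolev problem.
Our functional is not conformally invariant, but each of its terms transforms with a
simple weight.

\begin{lemma}\label{lem:moment}
If $\frac{31}{15}\le p<\frac73$ and $a\ge a^*$, then
\[
M\le\frac{7(7-3p)}{4(p-2)}\le21 .
\]
\end{lemma}

\begin{proof}
For $h\in\R^3$ let
\[
\Omega(x)=1+2h\cdot x+|h|^2|x|^2\ge0,\qquad\Theta(x)=\frac{x+|x|^2h}{\Omega(x)}.
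\]
The M\"obius map $\Theta$ is the translation by $h$ conjugated by the inversion
$x\mapsto x/|x|^2$. It has Jacobian $\Omega^{-3}$ and satisfies
$|\Theta(x)-\Theta(y)|^2=|x-y|^2/(\Omega(x)\Omega(y))$. Moreover
$|\nabla\Omega|^2=4|h|^2\Omega$ and $\Delta\Omega=6|h|^2$. Define $Q_h$ by
\[
Q_h(\Theta(x))=\Omega(x)^{25/8}Q(x),
\]
and put $s=\frac{25}8(p+1)-3$. Changing variables, and integrating by parts in the last
line, we find
\begin{align*}
\|Q_h\|_2^2&=\int\Omega^{13/4}Q^2,\qquad P(Q_h)=a\int\Omega^sQ^{p+1},\\
D(Q_h)&=\frac14\iint\frac{(\Omega^{15/4}Q^2)(x)\,(\Omega^{15/4}Q^2)(y)}{|x-y|},\\
T(Q_h)&=\frac12\int\Omega^{-1}\big|\nabla(\Omega^{25/8}Q)\big|^2
=\frac12\int\Omega^{21/4}|\nabla Q|^2-\frac{525}{32}|h|^2\int\Omega^{17/4}Q^2 .
\end{align*}
These quantities are finite and of class $C^2$ in $h$, by the exponential decay. Since a
point is removable for $H^1(\R^3)$, we have $Q_h\in H^1$.

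As $Q$ is centered, $\|Q_h\|_2^2=1+O(|h|^2)$. Therefore
\[
\Phi(h):=E_\infty(Q_h)+\frac{\omega_\infty}2\big(\|Q_h\|_2^2-1\big)
=E_\infty\Big(\frac{Q_h}{\|Q_h\|_2}\Big)+o(|h|^2)\ge\Phi(0)+o(|h|^2),
\]
and so $\Delta_h\Phi(0)\ge0$. At $h=0$ we have
\begin{align*}
\tfrac12\Delta_h\,\Omega(x)^r&=r(2r+1)|x|^2,\\
\tfrac12\Delta_h\big(\Omega(x)^r\Omega(y)^r\big)&=r(4r+1)(|x|^2+|y|^2)-2r^2|x-y|^2 .
\end{align*}
Introduce the nonnegative quantities
\begin{gather*}
A=\int|x|^2|\nabla Q|^2,\qquad B=\int|x|^2\phi_QQ^2,\qquad Y=(p+1)a\int|x|^2Q^{p+1},\\
J=\iint|x-y|\,Q(x)^2Q(y)^2 .
\end{gather*}
Then $\frac12\Delta_h\Phi(0)\ge0$ reads
\begin{equation}\label{eq:second}
\frac{483}{16}A-\frac{1575}{32}+30B-\frac{225}{32}J+\frac{195}{16}\omega_\infty M
\ge\frac{s(2s+1)}{p+1}\,Y .
\end{equation}
The coefficient of $Y$ equals $\frac{625}{32}(p+1)-\frac{275}8+\frac{15}{p+1}$. It increases
with $p$, and at $p=\frac{31}{15}$ it exceeds $30.4>\frac{483}{16}$. So we may replace it by
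$\frac{483}{16}$. Testing \eqref{eq:Q} with $|x|^2Q$ gives $Y=A-3+\omega_\infty M+B$. When we
insert this in \eqref{eq:second}, the terms in $A$ cancel and we obtain
\[
\frac3{16}B+\frac{225}{32}J+18\,\omega_\infty M\le\frac{1323}{32}.
\]
In particular $7J+18\,\omega_\infty M\le42$, whence
$J\omega_\infty M\le42^2/(4\cdot7\cdot18)=\frac72$. By the Cauchy-Schwarz inequality,
$4D(Q)J\ge1$. So \eqref{eq:omega} gives $J\omega_\infty\ge\frac{2(p-2)}{7-3p}$, and the lemma
follows.
\end{proof}

\section{Existence of a minimizer}

In this section $a\ge a^*$, and $Q$ and $M$ are as above. We first bound the attraction of
$\rho$ in terms of the binding energy. No norm of $\rho$ enters the estimate.

\begin{lemma}\label{lem:pot}
We have $b>0$, and
\[
W(u)\le b\,\|u\|_2^2+Mb\,T(u)\qquad\text{for all }u\in H^1 .
\]
\end{lemma}

\begin{proof}
Every translate and rotation $\widetilde Q$ of $Q$ satisfies
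$c\le c_\infty(1)-W(\widetilde Q)$, that is, $0<W(\widetilde Q)\le b$. We average over the
rotations and use Newton's theorem to obtain
\begin{equation}\label{eq:Vbar}
\overline V:=\rho*g\le2b\quad\text{on }\R^3,\qquad\text{where}\quad
g(x)=\int\frac{Q(z)^2}{\max\{|x|,|z|\}}\,dz .
\end{equation}
The remainder $f=V-\overline V\ge0$ is the convolution of $\rho$ with
$\int(|x|^{-1}-|z|^{-1})_+Q(z)^2\,dz$. For $R>0$ and $r=|x|$,
\[
\frac1{4\pi|x|}*\Big(\frac1{|x|}-\frac1R\Big)_+=
\begin{cases}
\frac R2-\frac r2+\frac{r^2}{6R}&(r\le R),\\[2pt]
\frac{R^2}{6r}&(r\ge R),
\end{cases}
\]
and this is at most $R^2/(2\max\{r,R\})$. Now $R^2$ is increasing in $R$ and
$1/\max\{r,R\}$ is nonincreasing. Chebyshev's correlation inequality for the probability
measure $Q^2dz$ therefore gives
\[
\int\frac{|z|^2Q(z)^2}{2\max\{|x|,|z|\}}\,dz\le\frac M2\,g(x).
\]
Together with \eqref{eq:Vbar}, this shows that
$\frac1{4\pi|x|}*f\le\frac M2\overline V\le Mb$. By the Schur test with weight $\sqrt f$, the
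operator $\sqrt f\,(-\Delta)^{-1}\sqrt f$ has norm at most $Mb$ on $L^2$. Equivalently,
$\int f|u|^2\le Mb\|\nabla u\|_2^2$. Adding $\int\overline V|u|^2\le2b\|u\|_2^2$ completes the
proof.
\end{proof}

From now on we write $\ep=Mb>0$. The next lemma treats a loss of compactness and a
nonpositive multiplier at the same time.

\begin{lemma}\label{lem:bad}
Suppose that some minimizing sequence for $c$ is not relatively compact, or that some
minimizer has multiplier $\omega\le0$. Then there is $u\in H^1$ with $m=\|u\|_2^2\in(0,1]$
such that
\begin{gather}
E(u)+b\le m\,c_\infty(1),\label{eq:b1}\\
b\le D(u)-qP(u),\label{eq:b2}\\
(1-\ep)T(u)\le P(u)-D(u).\label{eq:b3}
\end{gather}
If $\ep<1$, then in addition
\begin{equation}\label{eq:b4}
\Big(1-\frac{1-\ep}\lambda\Big)D(u)\le\Big(1-\frac{1-\ep}{\lambda^d}\Big)P(u)
\qquad\text{for all }\lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
In the first case take $u$ from Lemma \ref{lem:split}; then $m>0$ because $b>0$. In the
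second case let $u$ be the minimizer, so that $m=1$. In both cases \eqref{eq:equal} holds, and by
Lemma \ref{lem:concave}
\[
E(u)+b=c_\infty(1)-c_\infty(1-m)\le m\,c_\infty(1)\le c_\infty(m).
\]
This contains \eqref{eq:b1}.

If $m<1$ and $1<t<1/m$, then \eqref{eq:sub}, \eqref{eq:equal} and concavity give
\[
\frac{E(\sqrt t\,u)-E(u)}{t-1}\ge\frac{c_\infty(1-m)-c_\infty(1-tm)}{t-1}
\ge c_\infty(1)-c_\infty(1-m)=E(u)+b .
\]
Letting $t\downarrow1$ and using \eqref{eq:amp}, we get \eqref{eq:b2}. If $m=1$, then
$D(u)-qP(u)=-\frac\omega2-c\ge-c\ge b$, which is again \eqref{eq:b2}.

Next, Lemma \ref{lem:pot} gives $W(u)\le b+\ep T(u)$. Hence
\[
(1-\ep)T(u)+D(u)-P(u)\le E(u)+b\le c_\infty(m)\le0,
\]
and \eqref{eq:b3} follows. Finally let $\theta=(1-\ep)\lambda^{-2}\in(0,1)$. By \eqref{eq:dil},
\[
c_\infty(m)\le\theta\,c_\infty(m)\le(1-\ep)\big(T(u)+\lambda^{-1}D(u)-\lambda^{-d}P(u)\big).
\]
The last two displays yield \eqref{eq:b4}.
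\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails, and let $u$ be given by Lemma \ref{lem:bad}. We write
$T,D,P,N$ for the values at $u$. Since $p\ge\frac{31}{15}$, we have $q\ge\frac8{15}$ and
$d\le\frac25$.

\emph{Step 1: $\ep<\frac45$.} By Lemma \ref{lem:ineq} we have $qa>\frac43$, so \eqref{eq:b2}
gives
\[
0<b\le0.58\,N-\tfrac43N^\sigma .
\]
In particular $N<1$. If $p\ge\frac{21}{10}$, then $M\le\frac{49}4$ by Lemma \ref{lem:moment}, and
\[
b\le\max_{y>0}\big(0.58\,y-\tfrac43y^2\big)<0.064 .
\]
If $p\le\frac{21}{10}$, then $M\le21$ and $\sigma<\frac53$, and
\[
b\le\max_{y>0}\big(0.58\,y-\tfrac43y^{5/3}\big)=0.232\cdot0.261^{3/2}<0.031 .
\]
In both cases $\ep=Mb<\frac45$.

\emph{Step 2: $\ep<\frac15$.} Let $\tau=P/D$. By \eqref{eq:D} and \eqref{eq:b3},
$16D\le T/D\le(\tau-1)/(1-\ep)$. By Lemma \ref{lem:moment} and \eqref{eq:b2},
$0<\ep\le21D(1-\frac8{15}\tau)$. Combining the two, we obtain
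\begin{equation}\label{eq:tau}
\ep(1-\ep)\le\frac7{10}\,(\tau-1)\Big(\frac{15}8-\tau\Big).
\end{equation}
The right-hand side is at most $\frac7{10}(\frac7{16})^2<\frac4{25}$. In view of Step 1, this
forces $\ep<\frac15$.

\emph{Step 3: conclusion.} We take $\lambda=2$ in \eqref{eq:b4}. Since
$2^{-d}\ge2^{-2/5}>\frac34$, we get
\[
\tau\ge\tau_0:=\frac{2(1+\ep)}{1+3\ep}>\frac32 .
\]
The right-hand side of \eqref{eq:tau} decreases for $\tau\ge\frac{23}{16}$, so \eqref{eq:tau}
also holds with $\tau_0$ in place of $\tau$. As
\[
\tau_0-1=\frac{1-\ep}{1+3\ep},\qquad\frac{15}8-\tau_0=\frac{29\ep-1}{8(1+3\ep)},
\]
this means that $80\ep(1+3\ep)^2\le7(29\ep-1)$. However,
\[
80\ep(1+3\ep)^2-7(29\ep-1)=7.2\,\ep(10\ep-1)^2+\big(624\ep^2-130.2\,\ep+7\big)>0,
\]
because $130.2^2<17000<4\cdot624\cdot7$. This contradiction proves the theorem.
\end{proof}

For Theorem \ref{thm:near2} (i) we use another family of trial states, obtained by
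localizing a given function and renormalizing each piece. This is an averaged IMS
localization. Product trial states of a similar kind were used to prove binding in
\cite{GLL}.

\begin{lemma}\label{lem:IMS}
Let $v\in H^1$ and let $\chi$ be a positive Gaussian, with $\|v\|_2=\|\chi\|_2=1$ and
$\gamma N(\chi)<P(\chi)$. Then
\[
c\le T(v)-W(v)+T(\chi)+\gamma N(\chi)-P(\chi).
\]
\end{lemma}

\begin{proof}
The function $\nu(z)=\int|v(x)|^2\chi(x-z)^2\,dx$ is a positive probability density, and
$v_z=v\,\chi(\cdot-z)/\sqrt{\nu(z)}$ has mass one. Denote averages with respect to
$\nu(z)\,dz$ by $\langle\cdot\rangle$. Since $\int\chi\nabla\chi=0$, Fubini's theorem gives
\[
\langle T(v_z)\rangle=T(v)+T(\chi),\qquad\langle W(v_z)\rangle=W(v),\qquad
\big\langle|v_z(x+z)|^2\big\rangle=\chi(x)^2 .
\]
By the last identity and Jensen's inequality, $\langle P(v_z)\rangle\ge P(\chi)$. This average
is finite because $P\le CT^{\sigma/2}$. The function $\Psi(t)=\gamma(t/a)^{1/\sigma}-t$ is
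concave, with $\Psi(0)=0>\Psi(P(\chi))$, so it decreases on $[P(\chi),\infty)$. By \eqref{eq:D},
\[
\langle D(v_z)-P(v_z)\rangle\le\big\langle\Psi(P(v_z))\big\rangle
\le\Psi\big(\langle P(v_z)\rangle\big)\le\gamma N(\chi)-P(\chi).
\]
It remains to average the inequality $c\le E(v_z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near2}]
Again we suppose that the conclusion fails and take $u$ from Lemma \ref{lem:bad}.

(i) Here $\frac25<d<\frac12$, and $a\ge1.7\,a_0$ by \eqref{eq:ratio} and Lemma \ref{lem:ineq}.
The quantity $a_04^{-\sigma}$ is log-concave in $d$. It equals $0.3125\ldots$ at $d=\frac25$ and
$0.3133\ldots$ at $d=\frac12$. Hence $a4^{-\sigma}>0.53$.

For $\chi=(\lambda^2/\pi)^{3/4}\exp(-\lambda^2|x|^2/2)$ we have $T(\chi)=\frac34\lambda^2$ and
$N(\chi)=\lambda\pi^{-1/2}(1+q)^{-1/(2q)}$. Choose $\lambda$ so that $N(\chi)=\frac14$. Since
$(1+q)^{1/q}\le\frac94$,
\[
T(\chi)+\gamma N(\chi)-P(\chi)\le\frac{27\pi}{256}+\frac\gamma4-a4^{-\sigma}
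<0.332+0.144-0.53=-0.054 .
\]
Let $v=u/\sqrt m$. By \eqref{eq:b1} we have $E(u)\le mc$, and by \eqref{eq:b2} we have
$P(u)<2D(u)$. Thus
\[
T(v)-W(v)=\frac{E(u)+P(u)-D(u)}m\le c+\frac{D(u)}m\le c+D(v),
\]
and Lemma \ref{lem:IMS} gives $D(v)>0.054$.

On the other hand $P(v)<2D(v)$, since $m\le1$ and $q<1$. With $\xi=4N(v)$, \eqref{eq:D} gives
\[
0.53\,\xi^\sigma<P(v)<2D(v)\le0.288\,\xi .
\]
So $\xi^{\sigma-1}<0.55$. As $\sigma-1<\frac35$, we get $\xi<0.55^{5/3}<0.37$. Hence
$D(v)\le0.144\,\xi<0.054$, a contradiction.

(ii) By (i) we may assume $a^*\le a\le2a^*$. If $\|\rho\|_{6/5}\le1$, the functions of mass
one with $E\le1$ are bounded in $H^1$ by a constant depending only on $p$. Evaluating
$c_\infty(1)\le E+W$ along a minimizing sequence of mass one, we find
$b\le C(p)\|\rho\|_{6/5}$. By Lemma \ref{lem:soft}, $\ep\le C(p)\|\rho\|_{6/5}$.

Since $q>d$, we can fix $\lambda=\lambda(p)>1$ with $q(1-\lambda^{-1})>1-\lambda^{-d}$. If $\ep<1$,
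then \eqref{eq:b2} and \eqref{eq:b4} imply
\[
q\Big(1-\frac{1-\ep}\lambda\Big)\le1-\frac{1-\ep}{\lambda^d},
\]
which is false when $\ep$ is below a positive constant depending on $p$. So we reach a
contradiction when the rescaled profile has $L^{6/5}$-norm below a constant depending
only on $p$. By \eqref{eq:scale} and $\mu\ge\mu^*$, this is the case if the original profile
satisfies $\|\rho\|_{6/5}\le\rho_0(e,p)$.
\end{proof}

\section{The case of masses below the threshold}

In this section $Z=\|\rho\|_1$ is the charge of the rescaled profile; see \eqref{eq:scale}.
For non-existence we combine a pointwise comparison of $u$ with $\phi_u$, in the spirit of
\cite{R}, with the multiplier used by Lieb \cite{Li} to bound the ionization of molecules. A
related non-existence result for small charges in Thomas-Fermi-Dirac-von Weizs\"acker
theory is proved in \cite{NV}.

\begin{proof}[Proof of Theorem \ref{thm:below} {\rm(i)}]
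Here $a<a^*$, and constants may depend on $a$ and $p$. Suppose that $Z\le\frac12$ and that
$c$ has a minimizer $u$. We may take $u\ge0$. Then $u\in H^2\subset L^\infty$ and
\begin{equation}\label{eq:u}
-\Delta u+\omega u+\phi_uu=Vu+(p+1)au^p .
\end{equation}
By \eqref{eq:sub}, $E(\sqrt t\,u)\ge E(u)$ for $t\le1$, so $\omega\ge0$.

Since $c\le0$ and $\|\phi_u\|_\infty\le\|u\|_2\|\nabla u\|_2$, we have
\[
(1-a/a^*)\,T(u)\le E_\infty(u)\le W(u)=\frac12\int\rho\,\phi_u\le\frac Z2\|\nabla u\|_2 .
\]
Thus $\|u\|_6\le CZ$. The kernel $G$ of $(1-\Delta)^{-1}$ is positive, lies in $L^r$ for
$1\le r<3$, and satisfies $G*|x|^{-1}\le1$. By \eqref{eq:u},
$u\le G*(u+Vu+(p+1)au^p)$, so
\[
\|u\|_\infty\le C\|u\|_6+Z\|u\|_\infty+C\|u\|_6^p .
\]
Hence $\|u\|_\infty\le CZ$. As $p>2$, for small $Z$ we have $(p+1)au^{p-1}\le\frac12u$.

It follows that $w=u-\phi_u-V\in D^{1,2}$ satisfies
$-\Delta w\le Vu+\frac12u^2-4\pi u^2\le u(V-u)$. The right-hand side is negative where $w>0$.
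Testing with $w_+$ gives $u\le\phi_u+V$, and then \eqref{eq:u} yields
\[
-\Delta u+\tfrac12\phi_uu\le\tfrac32Vu .
\]
We test this inequality with $f=u/(V+\eta)\in H^1\cap L^\infty$, where $\eta>0$. Since
\[
\int\nabla u\cdot\nabla f=\int(V+\eta)|\nabla f|^2+2\pi\int\rho f^2\ge0,
\]
letting $\eta\to0$ gives $\int\phi_uu^2/V\le3$.

By the triangle inequality,
\[
\frac{V(x)+V(y)}{|x-y|}\ge\int\frac{\rho(z)}{|x-z||y-z|}\,dz .
\]
The function $H=|x|^{-1}*(u^2/V)$ satisfies $\int\rho H=1$. Therefore
\[
3\ge\int\frac{\phi_uu^2}V
=\frac12\iint\frac{V(x)+V(y)}{|x-y|}\,\frac{u(x)^2}{V(x)}\,\frac{u(y)^2}{V(y)}
\ge\frac12\int\rho H^2\ge\frac1{2Z}.
\]
This is impossible for $Z<\frac16$.
\end{proof}

Part (ii) adapts the classical binding argument for neutral atoms and positive ions; see
\cite{L2}.

\begin{proof}[Proof of Theorem \ref{thm:below} {\rm(ii)}]
Here $1\le Z\le\infty$. If compactness fails, Lemma \ref{lem:split} gives $u$ of mass $m<1$
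satisfying \eqref{eq:equal}. Let $U(r)$ be the mean of $\phi_u-V$ over the sphere $\{|x|=r\}$.
Since $m<Z$, Newton's theorem shows that there are $\delta,R>0$ with
\[
U(r)=\int\frac{|u(y)|^2-\rho(y)}{\max\{r,|y|\}}\,dy\le-\frac\delta r\qquad\text{for }r\ge R .
\]

Suppose first that $c_\infty(1-m)=0$, so that $c=E(u)$. Take a radial
$\zeta\in C_0^\infty(\{1<|x|<2\})$ of mass one, and put $v=\sqrt t\,L^{-3/2}\zeta(x/L)$ with
$L\ge R$. By \eqref{eq:glue},
\[
E\big(\sqrt{|u|^2+|v|^2}\,\big)\le c+\frac tL\Big(\frac CL+Ct-\frac\delta4\Big)<c
\]
for $L$ large and $t\in(0,1-m)$ small. This contradicts \eqref{eq:sub}.

If $c_\infty(1-m)<0$, then by Subsection 2.4 and scaling it has an exponentially decaying
minimizer $v$. Consequently $\int U(|x|)\,|v(x-z)|^2\,dx<0$ for large $|z|$. So the last term in
\eqref{eq:glue} is negative for some rotation of $v(\cdot-z)$ about the origin. This gives
$c<E(u)+c_\infty(1-m)$, contrary to \eqref{eq:equal}.
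\end{proof}

\section{Stability of standing waves}

We return to the original variables. For $\rho\in L^{6/5}$, $1<p<\frac73$ and $\psi_0\in H^1$,
problem \eqref{eq:time} has a unique global solution $\psi\in C([0,\infty),H^1)$, which
conserves $\|\psi\|_2$ and $\mathcal E(\psi)$. See \cite[Propositions 4.1 and 4.4]{CW} or the
general theory in \cite{Ca}.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use the argument of Cazenave and Lions \cite{CL}. The set $\mathcal M(\mu)$ is nonempty and
compact in $H^1$. Let $\psi_j$ be solutions with
$\operatorname{dist}_{H^1}(\psi_j(0),\mathcal M(\mu))\to0$, and let $t_j>0$ be arbitrary. By
the conservation laws, $\psi_j(t_j)$ is a minimizing sequence. A subsequence therefore converges
in $H^1$ to some $u\in\mathcal M(\mu)$. Along it,
\[
\big\|\nabla\big(\phi_j(t_j)-\tfrac e2(-\Delta)^{-1}(|u|^2-\rho)\big)\big\|_2
\le C\big\||\psi_j(t_j)|^2-|u|^2\big\|_{6/5}\to0 .
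\]
If the theorem were false, we could choose $\psi_j$ and $t_j$ for which no such subsequence
exists.
\end{proof}

\section{Concluding remarks and an open problem}

Colin and Watanabe \cite[Section 7]{CW} asked whether minimizers cease to exist for large
profiles, either when $\|\rho\|_1>\mu$ or when $\|\rho\|_{6/5}$ is large. For $2<p<\frac73$,
Theorem \ref{thm:below} (ii) shows that the first condition in fact guarantees existence.
Theorems \ref{thm:main} and \ref{thm:near2} (i) show that the size of $\rho$ plays no role in
their mass range.

For $\frac{31}{15}\le p<\frac73$ we have proved that \eqref{eq:min} has a minimizer for every
profile satisfying \eqref{eq:rho} if and only if $\mu\ge\mu^*$. We have not proved the ``if''
part for all $p>2$.

\medskip
\noindent\textbf{Problem.} Does Theorem \ref{thm:main} hold for $2<p<\frac{31}{15}$?

\medskip
Existence remains undecided only when $\mu^*\le\mu<(\frac{17}{10})^{1/(2p-4)}\mu^*$,
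$\|\rho\|_{6/5}>\rho_0$ and $\|\rho\|_1<\mu$ hold together. The value $\frac{31}{15}$ comes from
our constants, and we do not expect it to be significant. However, $q=d$ at $p=2$, so the
lower bound on $\ep$ given by \eqref{eq:b2} and \eqref{eq:b4} degenerates as $p\downarrow2$.
A further idea seems to be needed there.

\end{document}
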